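\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rotating/translating hypersurfaces of finite entropy]{Hypersurfaces of finite entropy rotating/translating under the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every $n\geq3$, properly embedded mean convex hypersurfaces in $\R^{n+1}$ of finite entropy and finite topological type that move by a screw motion under the mean curvature flow and are not translators. They come out of new helicoidal minimal hypersurfaces in $\R^4$, obtained by twisting the Costa surface. Then we show that the dimension is sharp: a properly immersed surface in $\R^3$ of finite entropy and finite genus that moves by isometries is a minimal surface or a translator. Finally, we prove that in any dimension and codimension, a time-periodic solution of finite entropy and bounded curvature is static.
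\end{abstract}

\maketitle

\section{Introduction}

A family $(M_t)$ of immersed hypersurfaces in $\R^{n+1}$ is a solution to the mean curvature flow (MCF) if its normal velocity is the mean curvature vector $\HH$. The \emph{entropy} \cite{CM} of a hypersurface $M$ is
\begin{equation*}
\sup_{q\in\R^{n+1},\,\tau>0}\ (4\pi\tau)^{-\frac n2}\int_Me^{-\frac{|p-q|^2}{4\tau}}.
\end{equation*}
It is finite if and only if $\vol(M\cap B_\rho(q))\leq C\rho^n$ for all balls. By Huisken's monotonicity formula \cite{Hu}, every blow-up limit of a compact solution is an ancient solution of finite entropy.

Halldorsson \cite{Ha2} listed the self-similar motions that are possible under the MCF. Besides dilations and translations, the list contains rotations, and rotations combined with either of the other two. Rotating examples appear in \cite{HS}, \cite{Ha1} and \cite{Ha2}. Singularity theory, on the other hand, works with shrinkers and translators only, and it is natural to ask whether finite entropy forces this. Can an ancient solution of finite entropy really rotate?

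Earlier results point to a negative answer. The rotating curves of \cite{Ha1} and the helicoidal surfaces of \cite{Ha2} have infinite entropy. Shrinking solutions cannot rotate, by the monotonicity formula (see \cite{CZ}). Convex eternal solutions whose mean curvature attains its maximum are translators \cite{Ham}, and there are no rotating solutions in the classifications of \cite{BC} and \cite{CHH}. Rigidity theorems for steady breathers, i.e., solutions that repeat themselves up to an isometry, were proved under additional hypotheses by Cheng and Zhang \cite{CZ} and by Miura and Rupp \cite{MR}.

In this paper we show that the answer depends on the dimension. \emph{There is a properly embedded hypersurface in $\R^{n+1}$ of finite entropy and finite topological type that moves by isometries under the MCF, but not by translations, if and only if $n\geq3$.} Here the zero translation is allowed. As far as we know, these are the first ancient self-similar solutions of finite entropy other than shrinkers, translators and minimal hypersurfaces. After one full turn they return to a translate of themselves. Hence a steady breather need not be a translator, even if it is embedded, mean convex and of finite entropy.

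The sections are arranged as follows. Section \ref{selfsim} contains a divergence identity, which disposes of shrinking with rotation, and of pure rotation when $n\leq2$. In Section \ref{minimal} we construct helicoidal minimal hypersurfaces of finite entropy in $\R^4$. They are swept out by a surface in the way that the surfaces of \cite{Ha2} are swept out by a curve.

Section \ref{existence} contains the main construction, Theorem \ref{main}. The solution is a front that travels along the axis of one of these minimal hypersurfaces and has to turn with it, like a nut on a bolt. In Section \ref{surfaces} we prove Theorem \ref{rigid}, which says that nothing of the kind exists among surfaces of finite genus in $\R^3$. No embeddedness, convexity or curvature bound is assumed there. Finally, in Section \ref{periodic} we rule out time-periodic solutions of finite entropy and bounded curvature in all dimensions.

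\section{Self-similar motions of finite entropy}
\label{selfsim}

We write $D$ for the Euclidean derivative, $\nabla$ for the derivative on a hypersurface $M$, $\nn$ for a unit normal and $A$ for the second fundamental form. Volumes of immersions are counted with multiplicity.

If $V$ is a Killing field, then the flow of $V$ moves $M$ by mean curvature if and only if
\begin{equation}
\label{soliton}
\HH=V^\perp.
\end{equation}
We call $M$ a \emph{translator} if this holds for some constant vector $V$. If a Killing field $Y$ commutes with $V$, then its flow preserves Equation \eqref{soliton}. So $u=\langle Y,\nn\rangle$ solves the linearized equation
\begin{equation}
\label{jacobi}
\Delta_Mu+\langle V,\nabla u\rangle+|A|^2u=0.
\end{equation}

\begin{lem}
\label{identity}
Assume $\HH=(Dw+Y)^\perp$, where $Y$ is a Killing field and $\langle Y,Dw\rangle=0$. Then
\begin{equation*}
\Div_M(e^wY^T)=e^w|Y^\perp|^2.
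\end{equation*}
\end{lem}

\begin{proof}
Since $\Div_MY=0$, we have $\Div_MY^T=\langle\HH,Y^\perp\rangle$. Now add to this $\langle\nabla w,Y^T\rangle=-\langle Dw,Y^\perp\rangle$.
\end{proof}

The case $b<0$ of the next statement is known (see \cite{CZ}). The case $b=0$ is a capacity argument, like the one used for periodic translators in \cite{CO}.

\begin{cor}
\label{easy}
Let $M^n$ be properly immersed with finite entropy and $\HH=(bp+Y)^\perp$, where $p$ is the position vector and $Y$ generates rotations around the origin. If $b<0$, or if $b=0$ and $n\leq2$, then $Y$ is tangent to $M$.
\end{cor}

\begin{proof}
Put $w=\frac b2|p|^2$ and let $\eta$ be a radial cutoff function. Since $\langle Y,D\eta\rangle=0$, Lemma \ref{identity} gives $\int\eta^2e^w|Y^\perp|^2=2\int\eta e^w\langle Y^\perp,D\eta\rangle$. Hence
\begin{equation*}
\int_M\eta^2e^w|Y^\perp|^2\leq4\int_Me^w|D\eta|^2.
\end{equation*}
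In both cases the right hand side goes to $0$ for logarithmic cutoffs increasing to $1$.
\end{proof}

This settles the case $n=1$, and it shows that the rotating surfaces of \cite{Ha2} have infinite entropy.

\section{Helicoidal minimal hypersurfaces}
\label{minimal}

Write points of $\R^4$ as $(x,z)$ with $x=(x_1,x_2,x_3)$. Put $r=\sqrt{x_1^2+x_2^2}$ and let $\ee$ be the unit vector in the $z$-direction. Let $R_\theta$ be the rotation of the $x_1x_2$-plane by the angle $\theta$, with generator $K=\partial_\theta$. For $h>0$, the Killing field $Z=\ee+\frac1hK$ generates the screw motion
\begin{equation*}
\gamma_s(x,z)=(R_{s/h}x,z+s).
\end{equation*}
Note that $\gamma_{2\pi h}$ is the translation by $2\pi h\ee$. Sets and functions invariant under every $\gamma_s$ will be called \emph{helicoidal}, with pitch $h$. A surface $S$ in $\R^3=\{z=0\}$ generates the helicoidal hypersurface $\bigcup_s\gamma_s(S)$, which is embedded if $S$ is.

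\begin{thm}
\label{twisted}
For every sufficiently large $h$ there is a connected, properly embedded, helicoidal minimal hypersurface $\Sigma\subset\R^4$ with pitch $h$ such that
\begin{itemize}
\item[(a)] $\Sigma$ has finite entropy,
\item[(b)] $\Sigma$ has bounded curvature and an embedded tubular neighbourhood of constant radius,
\item[(c)] no non-zero constant vector is everywhere tangent to $\Sigma$,
\item[(d)] its generating surface is ambiently isotopic to the Costa surface.
\end{itemize}
\end{thm}

We recall what we need about the Costa surface $\CC$ (see \cite{Co}, \cite{HM1}). It is a properly embedded minimal surface of genus one. Its symmetry group $\mathcal G$ is generated by the reflections $x_1\mapsto-x_1$, $x_2\mapsto-x_2$ and the map $x\mapsto(x_2,x_1,-x_3)$. The sets $\CC_R=\CC\cap\{r\leq R\}$ are compact, and for some $r_0$ the part $r\geq r_0$ consists of three graphs
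\begin{equation}
\label{ends}
x_3=u_j=j(a\log r+b)+O(r^{-2}),\quad j=-1,0,1.
\end{equation}
Here $a>0$ and the expansions can be differentiated.

By a theorem of Nayatani \cite{Na} (see also \cite{Mo}), the bounded Jacobi fields on $\CC$ form a space of dimension $4$. So they are the normal parts of the linear combinations of $\partial_1,\partial_2,\partial_3$ and $K$. Each of these four fields has average zero over $\mathcal G$. Therefore, $\CC$ has no non-zero bounded $\mathcal G$-invariant normal Jacobi field. This nondegeneracy was used to construct translators in \cite{DPN}.

Fix a cutoff function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Multiply the error terms in \eqref{ends} by $\chi(r/h)$. This gives functions $u_{j,h}$ and an equivariant embedding $X_h:\CC\to\R^3$. Fix also a vector field $\mathbf N$ along $\CC$ which transforms like $\nn$ under $\mathcal G$, satisfies $\langle\mathbf N,\nn\rangle>0$, and equals $\pm\partial_3$ for $r\geq r_0$. We only consider functions $v$ on $\CC$ for which $v\mathbf N$ is $\mathcal G$-invariant, and call them \emph{symmetric}. Let
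\begin{equation*}
\mathcal M_h(v)=\mathcal M_h(0)+L_hv+Q_h(v)
\end{equation*}
be the function $\langle\HH,\nn\rangle$ of the hypersurface generated by $X_h+v\mathbf N$, where $L_h$ is the linearization at $0$. The function $\mathcal M_h(v)$ is again symmetric. Indeed, each $g\in\mathcal G$ extends to an isometry $(x,z)\mapsto(gx,\pm z)$ that takes $Z$ to $\pm Z$.

The operator $L_h$ is elliptic on $\CC$, being the restriction of an elliptic operator to helicoidal functions. On each compact subset of $\CC$, $\mathcal M_h$ depends smoothly on $\frac1h$, and at $\frac1h=0$ it is the mean curvature operator for surfaces in $\R^3$.

On the ends the dependence on $\frac1h$ is singular, so there we measure functions in three variables. For a function $v$ of $y=(x_1,x_2)$, let $\tilde v(y,z)=v(R_{-z/h}y)$. For a point $p$ of an end with $r(p)\geq2r_0$, let $B_p$ be the ball of radius $\frac14r(p)$ around $(y(p),0)$ in the $(y,z)$-space. Define
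\begin{equation*}
\|v\|_{k,\beta}=\|v\|_{C^{k,1/2}(\CC_{3r_0})}+\sup_p\,r(p)^\beta\|\tilde v\|^*_{C^{k,1/2}(B_p)},
\end{equation*}
where the star means that the ball is rescaled to unit size. For functions on $\CC_R$ we intersect the balls with $\{r\leq R\}$. In the next two lemmas, $h$ is large and $C$ is independent of $h$ and of $R\geq h$.

\begin{lem}
\label{error}
We have $\|\mathcal M_h(0)\|_{0,3}\leq C/h$ and, if $\|v\|_{2,0}$ and $\|v'\|_{2,0}$ are small,
\begin{equation*}
\|Q_h(v)-Q_h(v')\|_{0,3}\leq C(\|v\|_{2,0}+\|v'\|_{2,0})\|v-v'\|_{2,0}.
\end{equation*}
On the ends, uniformly in $h$ and with corresponding bounds for the derivatives of the coefficients,
\begin{equation}
\label{linear}
L_hv=\Delta\tilde v+O(r^{-2})D^2\tilde v+O(r^{-3})D\tilde v.
\end{equation}
\end{lem}

\begin{proof}
Only the ends need to be checked. There the hypersurface is the graph of $\tilde u=\tilde u_{j,h}\pm\tilde v$, and up to sign $\mathcal M_h(v)$ is
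\begin{equation*}
\Div\frac{D\tilde u}{\sqrt{1+|D\tilde u|^2}}=\Delta\tilde u+b^{kl}(D\tilde u)D_{kl}\tilde u,
\end{equation*}
where the smooth functions $b^{kl}$ vanish to second order at $0$. On helicoidal functions $\partial_z=-\frac1h\partial_\theta$, and $u_{j,h}$ is radial for $r\geq2h$. So $|D^k\tilde u_{j,h}|\leq C_kr^{-k}$ for $k\geq1$. This gives \eqref{linear} and the estimate for $Q_h$.

For $r\leq h$, the function $u_{j,h}=u_j$ solves the minimal surface equation in two variables. So only terms with $z$-derivatives contribute to $\mathcal M_h(0)$, and they are $O(h^{-2}r^{-2})$. For $r\geq\frac h2$ we have $\mathcal M_h(0)=O(r^{-4})$, since $\log r$ is harmonic. Both bounds are $O(h^{-1}r^{-3})$ in their ranges, and they also hold for the rescaled derivatives.
\end{proof}

\begin{lem}
\label{inverse}
For every symmetric $f\in C^{0,1/2}(\CC_R)$ there is a unique symmetric $v$ with $L_hv=f$ and $v=0$ on $\partial\CC_R$. It satisfies $\|v\|_{2,0}\leq C\|f\|_{0,3}$.
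\end{lem}

\begin{proof}
For large $\Lambda$, the operator $L_h-\Lambda$ with Dirichlet conditions is invertible and commutes with $\mathcal G$. By the Fredholm alternative, it is therefore enough to prove the estimate. By \eqref{linear} and the Schauder estimates, it is enough to bound $\sup|v|$.

Since $\Delta r^{-1}=r^{-3}$, there is an $r_1$, independent of $h$, such that $L_hr^{-1}\geq\frac12r^{-3}$ for $r\geq r_1$. There $L_h$ has no zeroth order term, and $\pm v+2\|f\|_{0,3}\,r^{-1}$ are subsolutions. The maximum principle gives
\begin{equation}
\label{core}
\sup_{\CC_R}|v|\leq\sup_{\CC_{r_1}}|v|+\frac2{r_1}\|f\|_{0,3}.
\end{equation}
If the lemma is false, there are $h_i\to\infty$, $R_i\geq h_i$ and solutions $v_i$ with $\sup|v_i|=1$ and $\|f_i\|_{0,3}\to0$. A subsequence converges locally to a bounded function $v$ on $\CC$, which is not zero by \eqref{core}. Then $(v\mathbf N)^\perp$ is a non-zero bounded $\mathcal G$-invariant Jacobi field, a contradiction.
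\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
By the two lemmas, $v\mapsto-L_h^{-1}(\mathcal M_h(0)+Q_h(v))$ is a contraction of a ball $\|v\|_{2,0}\leq C/h$ of symmetric functions on $\CC_R$. Let $R\to\infty$. A subsequence of the fixed points converges to a solution of $\mathcal M_h(v)=0$ on $\CC$ with $\|v\|_{2,0}\leq C/h$, which is smooth by elliptic regularity. Let $\Sigma$ be generated by $X_h+v\mathbf N$.

On a fixed compact part, the generating surface is $C^2$-close to $\CC$. The rest of $\Sigma$ consists of three graphs $x_3=ja\log r+O(1)$ with gradient $O(r^{-1})$ and Hessian $O(r^{-2})$. So $\Sigma$ is properly embedded and satisfies (b) and (d). Also, $\vol(\Sigma\cap B_\rho(0))\leq C\rho^3$ for large $\rho$, and (a) follows from the monotonicity formula for minimal hypersurfaces.

Assume a constant vector $\mathbf v\neq0$ is tangent to $\Sigma$. Then so is $R_\theta\mathbf v$ for all $\theta$. Since $\Sigma$ is not invariant under all translations of the $x_1x_2$-plane, $v_1=v_2=0$. Since $x_3$ is bounded on $\Sigma\cap\{r\leq r_0\}$, also $v_3=0$. Thus both $\ee$ and $Z$ are tangent to $\Sigma$, and the generating surface is rotationally symmetric. This is false for large $h$, because it is false for $\CC$.
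\end{proof}

\section{Hypersurfaces rotating/translating under the MCF}
\label{existence}

Fix $h$ and $\Sigma$ as in Theorem \ref{twisted}, and let $\Omega$ be one of the two components of $\R^4\setminus\Sigma$.

\begin{thm}
\label{main}
For every sufficiently large $c$ there is a connected hypersurface $M\subset\Omega$, properly embedded in $\R^4$, with
\begin{equation*}
\HH=cZ^\perp.
\end{equation*}
That is, $M$ translates with speed $c$ and rotates with angular speed $c/h$ under the MCF. It has finite entropy, its mean curvature is nowhere zero, and it is diffeomorphic to a component of the complement of the Costa surface. It is not a translator, for any velocity.
\end{thm}

Taking $M\times\R^{n-3}$, we get the examples announced in the introduction for all $n\geq3$.

The hypersurface will be a level set of a function $F$ on $\Omega$. For a unit vector $\nn$, let $\Delta_\nn F=\Delta F-D^2F(\nn,\nn)$ be the trace of $D^2F$ on $\nn^\perp$. We will solve
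\begin{equation}
\label{arrival}
\Delta_\nn F=-c,\qquad ZF=1,\qquad\text{where }\nn=\frac{DF}{|DF|}.
\end{equation}
The second condition gives $\langle Z,\nn\rangle=1/|DF|>0$, and then the first one says
\begin{equation}
\label{divn}
\Div\nn=-c\langle Z,\nn\rangle.
\end{equation}
So the level sets of $F$ satisfy $\HH=cZ^\perp\neq0$.

Problem \eqref{arrival} is the elliptic regularization of Evans and Spruck \cite{ES} and Ilmanen \cite{Il1}, with a screw motion in place of a translation. Mean convex ancient solutions that come out of minimal hypersurfaces were constructed by Mramor and Payne \cite{MP}. As for the travelling waves of the Fisher--KPP equation, the front here invades an unstable state and all large speeds occur.

We divide the proof into several lemmas. Let $d$ be the distance to $\Sigma$ on $\overline\Omega$. By property (b) there is a $\delta>0$ such that $d$ is smooth with bounded Hessian on $\{d\leq2\delta\}$. There, as $\Sigma$ is minimal,
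\begin{equation}
\label{lapd}
-Cd\leq\Delta d=-d\sum_i\frac{\kappa_i^2}{1-d\kappa_i}\leq0,
\end{equation}
where the $\kappa_i$ are the principal curvatures at the nearest point of $\Sigma$. Let $D^Td$ be the part of $Dd$ orthogonal to $\nn$. Since $D^2d(Dd,\cdot)=0$, we have $|D^2d(\nn,\nn)|\leq C|D^Td|^2$. So every function $\psi$ of one variable satisfies
\begin{equation}
\label{psid}
\Delta_\nn\psi(d)\geq\psi'\Delta d+(\psi''-C|\psi'|)|D^Td|^2.
\end{equation}
Let $\varphi(d)=\exp(\frac\Lambda\delta-\frac\Lambda{\delta-d})$ for $d<\delta$ and $\varphi(d)=0$ for $d\geq\delta$. For large $\Lambda$ we have $\varphi''\geq C|\varphi'|$, and hence
\begin{equation}
\label{convex}
\Delta_\nn\varphi(d)\geq\varphi'\Delta d\geq0\quad\text{on $\Omega$, for every unit vector $\nn$.}
\end{equation}

The first lemma is an analogue of the strong halfspace theorem of Hoffman and Meeks \cite{HM2}.

\begin{lem}
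\label{halfspace}
$\Omega$ contains no connected helicoidal minimal hypersurface $N$ of finite entropy that is properly embedded in $\R^4$.
\end{lem}

\begin{proof}
Assume it does. If the distance from $N$ to $\Sigma$ is at least $\delta$, translate $N$ towards $\Sigma$ until the distance first equals $\frac\delta2$. In either case, $N$ now lies in $\Omega$, meets $\{d<\delta\}$ and is invariant under the translation by $2\pi h\ee$.

In the quotient of $N$ by this translation, the set $\{|x|\leq\rho\}$ has volume $O(\rho^2)$. By \eqref{convex}, $\varphi=\varphi(d)$ is a bounded non-negative subharmonic function on the quotient. So $\int\eta^2|\nabla\varphi|^2\leq4\int\varphi^2|\nabla\eta|^2$, and logarithmic cutoffs $\eta$ show that $\varphi$ is constant. Hence $d$ is a constant less than $\delta$ on $N$, and \eqref{convex} gives $\Delta d=0$ along $N$. By \eqref{lapd}, an open subset of $\Sigma$ is flat. By analyticity $\Sigma$ is a hyperplane, which contradicts (c).
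\end{proof}

For small $\varepsilon>0$, put
\begin{equation*}
\Psi_\varepsilon=1-\varphi(d)-\varepsilon(1+|x|^2),\qquad\Omega_\varepsilon=\{p\in\Omega:\Psi_\varepsilon(p)>0\}.
\end{equation*}
We only use $\varepsilon$ that are regular values of $(1-\varphi(d))/(1+|x|^2)$. Then $\Omega_\varepsilon$ is a smooth helicoidal open set, and its cross-section $\Omega_\varepsilon\cap\{z=0\}$ has compact closure in $\Omega$. As $\varepsilon\to0$ these sets exhaust $\Omega$. Since $\varphi(0)=1$ and $\varphi'(0)\neq0$, their boundaries converge smoothly to $\Sigma$ on compact subsets of $\R^4$. By \eqref{convex},
\begin{equation}
\label{concave}
\Delta_\nn\Psi_\varepsilon\leq-4\varepsilon\quad\text{for every unit vector }\nn.
\end{equation}

\begin{lem}
\label{dirichlet}
For every $c>0$, \eqref{arrival} has a smooth solution $F_\varepsilon$ on $\overline\Omega_\varepsilon$ with $F_\varepsilon=z$ on $\partial\Omega_\varepsilon$.
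\end{lem}

\begin{proof}
The condition $ZF=1$ means that $F=z+f(R_{-z/h}x)$ for a function $f$ on the cross-section. The equation then takes the form $a^{ij}(x,Df)D_{ij}f+b(x,Df)=-c$ with smooth coefficients. Gradients $\zeta$ of helicoidal functions are orthogonal to $Z$, and for such vectors
\begin{equation}
\label{elliptic}
|\zeta|^2-\langle\zeta,\nn\rangle^2\geq\frac{\langle Z,\nn\rangle^2}{|Z|^2}|\zeta|^2=\frac{|\zeta|^2}{|Z|^2|DF|^2}.
\end{equation}
So the equation is elliptic, uniformly where $x$ and $Df$ are bounded.

We use the continuity method, with $c$ replaced by $\sigma c$, $\sigma\in[0,1]$. For $\sigma=0$ we have the solution $f=0$. The linearization has no zeroth order term, so it is invertible. By \cite[Theorem 13.7]{GT} and the Schauder estimates, it remains to bound $f$ and $Df$ for $\sigma\in(0,1]$.

If $ZG=1$, then $F-G$ is helicoidal and attains its extrema on $\overline\Omega_\varepsilon$. At an interior extremum, $F$ and $G$ have the same $\nn$. Comparing Hessians there, with $\Delta_\nn z=0$ and \eqref{concave}, we get
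\begin{equation*}
z\leq F\leq z+\frac c\varepsilon\Psi_\varepsilon.
\end{equation*}
This bounds $f$, and it bounds $|DF|$ on the boundary. Differentiating the equation shows that the helicoidal function $w=|DF|^2$ satisfies $\Delta_\nn w+\langle\mathbf b,Dw\rangle\geq0$ for a smooth vector field $\mathbf b$. By \eqref{elliptic} and the maximum principle on the cross-section, $w$ attains its maximum on the boundary.
\end{proof}

The next lemma is the only place where $c$ has to be large. It says that the boundary of the level set through a given point goes off to infinity.

\begin{lem}
\label{escape}
There is a $c_0$ such that if $c\geq c_0$, then $F_\varepsilon\to\infty$ locally uniformly in $\Omega$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Let $\psi$ be smooth on $(0,\infty)$, equal to $\log d$ for $d\leq\frac\delta2$ and constant for $d\geq\delta$. Put
\begin{equation*}
G=z+\psi(d)-\sqrt{1+|x|^2},\qquad\nn=\frac{DG}{|DG|}.
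\end{equation*}
Then $ZG=1$. Where $d\leq\frac\delta2$, the identity $D^TG=0$ gives $|D^Td|\leq2d$, so $\Delta_\nn\psi(d)\geq-C$ by \eqref{lapd} and \eqref{psid}. Elsewhere $\psi(d)$ has bounded Hessian. Thus $\Delta_\nn G>-c_0$ on $\Omega$ for some $c_0$.

If $c\geq c_0$, then $F_\varepsilon-G$ has no interior minimum, so
\begin{equation*}
F_\varepsilon-G\geq\min_{\partial\Omega_\varepsilon}\left(\sqrt{1+|x|^2}-\psi(d)\right).
\end{equation*}
The function in parentheses is helicoidal and has compact sublevel sets in $\Omega\cap\{z=0\}$. Hence the minimum goes to $\infty$.
\end{proof}

From now on $c\geq c_0$. In the next lemma we use the level sets as a calibration, as White \cite{Wh1} does for mean convex flows.

\begin{lem}
\label{compact}
Let $\varepsilon_j\to0$ and $t_j\to\infty$. A subsequence of the hypersurfaces $\{F_{\varepsilon_j}=t_j\}$ converges on compact subsets of $\R^4$, smoothly and with multiplicity one, to a (possibly empty) properly embedded hypersurface $N$ of finite entropy with $\HH=cZ^\perp$. Each component of $N$ either equals $\Sigma$, or lies in $\Omega$ and has $\langle Z,\nn\rangle>0$.
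\end{lem}

\begin{proof}
Write $\Omega_j=\Omega_{\varepsilon_j}$ and $E_j=\{F_{\varepsilon_j}>t_j\}$. Fix a ball $B$ and let $P$ denote the perimeter in $B$. For large $j$ we have $z<t_j$ on $\overline B$, so inside $B$ the set $E_j$ stays away from $\partial\Omega_j$ and is bounded by the level set. We claim that
\begin{equation}
\label{almost}
P(E_j)\leq P(E)+\Lambda|E\triangle E_j|\quad\text{whenever }E\triangle E_j\Subset B,
\end{equation}
with $\Lambda$ depending on $B$ but not on $j$.

The unit field $\nn$ on $\overline\Omega_j$ is the inner normal of $E_j$, and $|\Div\nn|\leq c|Z|$ by \eqref{divn}. So the divergence theorem gives \eqref{almost} with $E\cap\Omega_j$ in place of $E$. Moreover,
\begin{equation*}
P(E\cap\Omega_j)\leq P(E)+P(\Omega_j)-P(E\cup\Omega_j)\leq P(E)+\Lambda|E\setminus\Omega_j|.
\end{equation*}
The last step is again the divergence theorem, since the normal of $\partial\Omega_j$ extends to a field on $B$ of length at most $1$ with uniformly bounded divergence. This proves the claim.

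We now use the theory of almost minimizers of perimeter \cite[Chapters 21, 26 and 28]{Ma}. In ambient dimension at most $7$, sets satisfying \eqref{almost} converge subsequentially to a set which also satisfies \eqref{almost} and has $C^{1,\alpha}$ boundary, and the boundaries converge locally as single graphs with uniform $C^{1,\alpha}$ bounds. The equation $\HH=cZ^\perp$ and elliptic regularity make the convergence smooth.

Next apply the divergence theorem to $\nn$ on $B\cap\Omega_j\setminus E_j$. Since $\Div\nn<0$,
\begin{equation*}
P(E_j)\leq\vol(\partial B)+\vol(\partial\Omega_j\cap B).
\end{equation*}
In the limit, this and property (a) show that $N$ has finite entropy.

The limit $N$ lies in $\overline\Omega$. Note that $\Sigma$ also solves $\HH=cZ^\perp$, both sides being zero. By the strong maximum principle, a component of $N$ that touches $\Sigma$ equals $\Sigma$. On any other component, $\langle Z,\nn\rangle$ is a non-negative solution of \eqref{jacobi}, so it is positive or identically zero. In the second case the component is helicoidal and minimal, which contradicts Lemma \ref{halfspace}.
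\end{proof}

\begin{lem}
\label{gradient}
On each compact subset of $\Omega$, $|DF_\varepsilon|$ stays bounded as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Otherwise there are $\varepsilon_j\to0$ and $p_j\to p\in\Omega$ such that $\langle Z,\nn\rangle=1/|DF_{\varepsilon_j}|\to0$ at $p_j$. By Lemma \ref{escape}, we may apply Lemma \ref{compact} with $t_j=F_{\varepsilon_j}(p_j)$. The limit goes through $p$ and has $\langle Z,\nn\rangle=0$ there, a contradiction.
\end{proof}

Fix $p_0\in\Omega$. By Lemma \ref{gradient}, \eqref{elliptic} and interior estimates \cite[Theorem 13.6]{GT}, a sequence $F_{\varepsilon_j}-F_{\varepsilon_j}(p_0)$ converges smoothly on compact subsets of $\Omega$ to a solution $F$ of \eqref{arrival}. Let
\begin{equation*}
M=\{F=0\}.
\end{equation*}
Apply Lemma \ref{compact} with $t_j=F_{\varepsilon_j}(p_0)$. Then $M=N\cap\Omega$ is a union of components of $N$, so it is properly embedded in $\R^4$ and has finite entropy. Since $ZF=1$, every orbit of $\gamma_s$ in $\Omega$ meets $M$ exactly once, and transversally. So $M$ is diffeomorphic to $\Omega\cap\{z=0\}$, and by (d) to a component of $\R^3\setminus\CC$. It remains to see that the rotation cannot be removed.

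\begin{lem}
$M$ is not a translator.
\end{lem}

\begin{proof}
Assume $\HH=\mathbf v^\perp$ on $M$ for a constant vector $\mathbf v$. Then $\mathbf v\neq0$, and $\HH=(R_{t/h}\mathbf v)^\perp$ on $\{F=t\}=\gamma_t(M)$. Take points $p_i\in\Omega$ converging to some $p\in\Sigma$, and put $t_i=F(p_i)$. We may assume $R_{t_i/h}\mathbf v\to\mathbf v_\infty\neq0$.

Each set $\{F>t_i\}$ is a limit of sets satisfying \eqref{almost}, so it satisfies \eqref{almost} with the same $\Lambda$. As in the proof of Lemma \ref{compact}, a subsequence of the boundaries converges smoothly with multiplicity one, and the component of the limit through $p$ is $\Sigma$. Thus neighbourhoods of $p_i$ in $\{F=t_i\}$ converge smoothly to a neighbourhood of $p$ in $\Sigma$. There $\mathbf v_\infty^\perp=\HH=0$. By analyticity this holds on all of $\Sigma$, which contradicts (c).
\end{proof}

Theorem \ref{main} is now proved. Since $|Z|$ is unbounded, the proof gives no global bound for the curvature of $M$. We also do not know whether $M$ is a blow-up limit of a compact solution.

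\section{Surfaces rotating/translating under the MCF}
\label{surfaces}

In this section we work in $\R^3$, with cylindrical coordinates $(r,\theta,z)$, $\ee=\partial_z$ and $K=\partial_\theta$. In suitable coordinates, every non-constant Killing field has the form $V=c\ee+\omega K$ with $\omega\neq0$.

\begin{thm}
\label{rigid}
Let $M$ be a properly immersed surface in $\R^3$ of finite entropy and finite genus, with $\HH=(c\ee+\omega K)^\perp$ and $\omega\neq0$. Then $K$ is tangent to $M$. So $M$ is rotationally symmetric, and it is a minimal surface or a translator.
\end{thm}

Smooth blow-up limits of closed surfaces have finite entropy and finite genus. By the theorem, Corollary \ref{easy} and the list in \cite{Ha2}, the self-similar ones are therefore shrinkers, translators or minimal surfaces. Note that the symmetry really comes from $\omega\neq0$, since the translators of \cite{DPN} are not rotationally symmetric.

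The case $c=0$ is contained in Corollary \ref{easy}. So we may assume that $c=1$ and that $M$ is connected. We will show that the flux of $e^zK^T$ through each end goes to zero. For a function $f$ on $\R^3$, Equation \eqref{soliton} gives
\begin{equation*}
\mathcal Lf:=\Delta_Mf+\langle V,\nabla f\rangle=\Delta_\nn f+\langle V,Df\rangle.
\end{equation*}
In particular $\mathcal Lz=1$, so $z$ has no local maximum on $M$ and its critical set has measure zero. By Lemma \ref{identity} and \eqref{soliton}, we also have
\begin{equation}
\label{divV}
\Div_MV^T=|\HH|^2,\qquad\langle V^T,\ee\rangle=1-\langle\HH,\ee\rangle.
\end{equation}

\begin{lem}
\label{paraboloid}
As $p\in M$ goes to infinity, $z\to+\infty$ and $r^2/z\to2$.
\end{lem}

\begin{proof}
Let $M_t=R_{\omega t}M+t\ee$ and $M^\lambda_t=\lambda^{-1}M_{\lambda^2t}$. Every sequence $\lambda_j\to\infty$ has a subsequence along which these flows converge to a non-zero integral Brakke flow $(\mu_t)_{t<0}$, which shrinks self-similarly by the monotonicity formula (see \cite{Hu}, \cite{Il1}, \cite{Il2}). For all $\sigma$,
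\begin{equation}
\label{invariance}
M^\lambda_{t+\sigma/\lambda^2}=R_{\omega\sigma}M^\lambda_t+\frac\sigma\lambda\ee.
\end{equation}
Given $b\in\R$, we can choose $\sigma_j=b\lambda_j+O(1)$ so that $R_{\omega\sigma_j}$ is any prescribed rotation. Hence $\mu_t$ is invariant under all rotations around the $z$-axis and all translations along it. Being integral, it is a sum of cylinders with integer multiplicities, locally finite in $\{r>0\}$. Each of them is a shrinker, so $\mu_t$ is a multiple of the cylinder $r^2=-2t$.

Now let $p_j\in M$ go to infinity, and take $\lambda_j^2=r(p_j)^2+|z(p_j)|$. At time $t_j=-z(p_j)/\lambda_j^2$, the rescaled flow contains a point $q_j$ with height $0$ and radius $r(p_j)/\lambda_j$. We may assume $(q_j,t_j)\to(q,t_0)$, where $r(q)^2+|t_0|=1$. By the monotonicity formula,
\begin{equation*}
\frac1{4\pi(t_0-t)}\int e^{-\frac{|p-q|^2}{4(t_0-t)}}\,d\mu_t\geq1\quad\text{for }t<\min(t_0,0).
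\end{equation*}
As $t$ increases to $\min(t_0,0)$, the left hand side goes to $0$ unless $t_0<0$ and $r(q)^2=-2t_0$.
\end{proof}

So $z$ is proper and bounded below on $M$. For regular values $s$, let $\Gamma_s=M\cap\{z=s\}$, with length element $d\ell$, and put $dm=d\ell/|\nabla z|$. The curvature estimate in the next lemma is a version of Ilmanen's local Gauss--Bonnet estimate \cite{Il2}.

\begin{lem}
\label{integrals}
As $L\to\infty$,
\begin{equation*}
\int_{\{z\leq L\}}(1+L|A|^2)=O(L^{3/2})\quad\text{and}\quad\int_{\{L\leq z\leq2L\}}|\nabla r|^2=o(L^{3/2}).
\end{equation*}
\end{lem}

\begin{proof}
By Lemma \ref{paraboloid}, $O(\sqrt L)$ balls of radius $\sqrt L$ cover $M\cap\{z\leq L\}$. This gives the area bound. Let $\eta(z)$ decrease from $1$ to $0$ on $[L,2L]$, with $|\eta'|\leq2/L$. By \eqref{divV}, $\int\eta^2|\HH|^2\leq2\int\eta|\eta'|(1+|\HH|)$, so $\int\eta^2|\HH|^2=O(\sqrt L)$.

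The plane curve $\Gamma_s$ has curvature at most $|A|/|\nabla z|$. Hence each component satisfies
\begin{equation}
\label{fenchel}
\int|A|\,dm\geq2\pi.
\end{equation}
As the genus is finite, the Euler characteristic of $\{z\leq s\}$ is therefore at least $-C-\frac1{2\pi}\int_{\Gamma_s}|A|\,dm$. The Gauss--Bonnet theorem now gives
\begin{equation*}
\int_{\{z\leq s\}}(|A|^2-|\HH|^2)\leq C+4\int_{\Gamma_s}|A|\,dm.
\end{equation*}
Multiply by $-(\eta^2)'(s)$ and integrate over $s$. By the coarea formula,
\begin{equation*}
\int\eta^2|A|^2\leq C+\int\eta^2|\HH|^2+8\int\eta|\eta'||A|,
\end{equation*}
so $\int\eta^2|A|^2=O(\sqrt L)$.

Finally, $f=\frac12r^2-z$ satisfies $f=o(z)$ and $\mathcal Lf=\langle\nn,\ee\rangle^2\in[0,1]$. Now let $\eta(z)$ be a cutoff supported in $[\frac12L,4L]$ and equal to $1$ on $[L,2L]$, with $|\eta'|\leq C/L$. Multiplying the equation by $\eta^2f$, integrating by parts and using \eqref{divV}, we get
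\begin{equation*}
\int\eta^2|\nabla f|^2\leq C\int\left(\eta^2|f|+f^2|\eta'|^2+f^2|\eta'|(1+|\HH|)\right)=o(L^{5/2}).
\end{equation*}
Since $r|\nabla r|\leq|\nabla f|+1$, the last estimate follows.
\end{proof}

\begin{lem}
\label{area}
Outside a compact set, $M$ is a finite union of disjoint annuli that miss the $z$-axis. Each such annulus $E$ winds $k\geq1$ times around the axis, and for fixed $0<a<b$,
\begin{equation*}
\vol(E\cap\{aL\leq z\leq bL\})=(1+o(1))\int_{aL}^{bL}2\pi k\sqrt{2s}\,ds\quad\text{as }L\to\infty.
\end{equation*}
\end{lem}

\begin{proof}
Fix $\beta\in(0,1)$. By Lemma \ref{integrals} and the coarea formula, for each large $L$ there is a regular value $s\in[L,(1+\beta)L]$ such that, after rescaling $M$ by $s^{-1/2}$,
\begin{equation}
\label{good}
\int_{\Gamma_s}(1+|A|^2)\,dm\leq C_\beta,\qquad\int_{\Gamma_s}|\nabla r|^2\,dm=o(1).
\end{equation}
Call these values \emph{good}. By \eqref{fenchel} and \eqref{good}, the $m$-measure of each rescaled component is bounded below. So is its length, because $|\nabla z|\geq\frac12$ wherever $|\nabla r|\leq\frac12$. By \eqref{good}, the tangent plane of $M$ is uniformly H\"older continuous along these curves. It follows that $\sup_{\Gamma_s}|\nabla r|=o(1)$. Thus $\theta$ is strictly monotone along each component. In the original scale, a component that winds $k$ times has $m$-measure $(1+o(1))2\pi k\sqrt{2s}$.

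In particular, the number of components of $\Gamma_s$ is bounded for good $s$, so $M$ has finitely many ends. Since the genus is finite, they are annuli. Let $E$ be one of them, and let $s$ be large and good. The components of $\Gamma_s\cap E$ wind around the axis, so they are disjoint essential circles in $E$. The function $z-s$ changes sign across each of them, is negative on $\partial E$ and is positive far out. If there were more than one circle, $z$ would have a local maximum between the first two. So there is exactly one, and its winding number $k$ depends only on $E$.

By \eqref{divV}, the flux
\begin{equation*}
J(s)=\int_{\Gamma_s\cap E}(1-\langle\HH,\ee\rangle)\,dm
\end{equation*}
is non-decreasing for large $s$. For good $s$ we have $\int_{\Gamma_s}|\HH|\,dm=O(1)$, so $J(s)=(1+o(1))2\pi k\sqrt{2s}$. Since $\beta$ was arbitrary, this holds for all regular values $s\to\infty$. Now integrate over $[aL,bL]$, and note that $\int_{\{z\leq bL\}}|\HH|=O(L)$ by Lemma \ref{integrals}.
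\end{proof}

\begin{lem}
\label{fast}
Far out, each end $E$ is a graph $r=\rho(\theta,z)$ with $\theta\in\R/2\pi k\mathbf Z$. It satisfies $|A|^2\leq C/z$, and $\rho$ and each of its derivatives are $O(\sqrt z)$. Moreover, $\rho_\theta=O(z^{-N})$ for every $N$.
\end{lem}

\begin{proof}
Lift $E$ and the screw motion to the $k$-fold cover of $\{r>0\}$, and form the rescaled flows $E^\lambda_t$ as before. For $t<0$, their boundaries leave every compact set as $\lambda\to\infty$. By Lemma \ref{paraboloid} and \eqref{invariance}, any limit flow is, for almost every $t<0$, a multiple of the cylinder $r^2=-2t$ in the cover.

We compute the multiplicity. A point of $E$ at height $s$ lies in the rescaled slab $\{|z|\leq1\}$ during the time interval $|t+s/\lambda^2|\leq1/\lambda$. So Lemma \ref{area} gives
\begin{equation*}
\lim_{\lambda\to\infty}\int_{-b}^{-a}\vol(E^\lambda_t\cap\{|z|\leq1\})\,dt=2\int_a^b2\pi k\sqrt{2\tau}\,d\tau
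\end{equation*}
for all $0<a<b$. Hence the multiplicity is one. By the local regularity theorem (\cite{Wh2}, see also \cite{Ec}), the flows converge smoothly on compact sets. That is, $E$ is a graph far out, and
\begin{equation*}
\rho^\lambda(\theta,z,t)=\lambda^{-1}\rho(\theta-\omega\lambda^2t,\lambda z-\lambda^2t)
\end{equation*}
converges to $\sqrt{-2t}$ with all its derivatives. This gives the first estimates.

By its definition, $\rho^\lambda$ satisfies
\begin{equation*}
\omega\,\partial_\theta\rho^\lambda=-(\lambda^{-1}\partial_z+\lambda^{-2}\partial_t)\rho^\lambda.
\end{equation*}
Applying this $N$ times, we get $\partial_\theta^N\rho^\lambda=O(\lambda^{-N})$. At $(z,t)=(0,-1)$, this says $\partial_\theta^N\rho(\cdot,\lambda^2)=O(\lambda^{1-N})$. Every derivative of a periodic function has a zero, so $\sup_\theta|\rho_\theta|\leq(2\pi k)^{N-1}\sup_\theta|\partial_\theta^N\rho|$. As $N$ is arbitrary, the lemma follows.
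\end{proof}

\begin{lem}
\label{flux}
On each end, $\int_{\Gamma_s\cap E}\langle K,\nabla z\rangle\,dm=o(e^{-s})$ as $s\to\infty$.
\end{lem}

\begin{proof}
Put $W=(1+\rho_z^2+\rho_\theta^2/\rho^2)^{1/2}$, which goes to $1$ by the smooth convergence above. By \eqref{jacobi}, the function $u=\langle K,\nn\rangle=-\rho_\theta/W$ is in the kernel of $\mathcal P=\mathcal L+|A|^2$. Since $\mathcal Lz=1$ and $|A|^2\leq C/z$,
\begin{align*}
\mathcal Pe^{-3z/4}&\leq\left(\tfrac9{16}-\tfrac34+\tfrac Cz\right)e^{-3z/4},\\
\mathcal Pz^{-N}&\leq\left(C-N+\tfrac{N(N+1)}z\right)z^{-N-1}.
\end{align*}
Fix $N>C$, and then $s_0$ such that both are negative for $z\geq s_0$. Choose $B$ with $|u|\leq Be^{-3z/4}$ on $\Gamma_{s_0}\cap E$, and let $g=Be^{-3z/4}+\varepsilon z^{-N}$. The functions $\pm u/g$ have no positive interior maximum, and they go to $0$ at infinity by Lemma \ref{fast}. So $|u|\leq g$, and letting $\varepsilon\to0$ we get $\rho_\theta=O(e^{-3z/4})$. Interpolating with the bound on $D^2\rho_\theta$ gives $D\rho_\theta=O(z^{1/4}e^{-3z/8})$.

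Now $\langle K,\nabla z\rangle=-\langle K,\nn\rangle\langle\ee,\nn\rangle=-\rho_\theta\rho_z/W^2$ and $dm=\rho W\,d\theta$. So the integral equals
\begin{equation*}
-\int_0^{2\pi k}\rho_\theta\,q\,d\theta,\qquad q=\frac{\rho\rho_z}W.
\end{equation*}
Since $\int\rho_\theta\,d\theta=0$, we may subtract from $q$ its average over $\theta$. What remains is bounded by $C\sup_\theta|q_\theta|=O(s^Ce^{-3s/8})$. Hence the integral is $O(s^Ce^{-9s/8})$.
\end{proof}

By Lemma \ref{identity} with $w=z$ and $Y=\omega K$,
\begin{equation*}
\omega\int_{\{z\leq s\}}e^z|K^\perp|^2=e^s\int_{\Gamma_s}\langle K,\nabla z\rangle\,dm.
\end{equation*}
The right hand side goes to $0$ by Lemma \ref{flux}. So $K^\perp=0$, which proves Theorem \ref{rigid}.

\section{Time-periodic solutions}
\label{periodic}

A solution that rotates in one plane without translating is periodic in time. The argument of Corollary \ref{easy} stops at $n=2$, as does the corresponding argument for general extended gradient systems in \cite{GS}. With bounded curvature, a different argument works in every dimension and codimension.

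\begin{thm}
\label{static}
Let $X:M^n\times\R\to\R^{n+l}$ be a family of proper immersions with $\partial_tX=\HH$ and bounded second fundamental form. Assume that the volume of $X(\cdot,0)$ in unit balls is uniformly bounded, which is the case if the entropy is finite. If $X(p,t+T)=X(\Phi(p),t)$ for some $T>0$ and some diffeomorphism $\Phi$ of $M$, then $\HH=0$.
\end{thm}

The idea is that a point which moves slowly has to come back to its own sheet, and then its displacement is quadratic in $\HH$.

By the usual interior estimates, all derivatives of $A$ are bounded. The induced metrics are uniformly equivalent on bounded time intervals, so $\Phi$ is bi-Lipschitz for the intrinsic distance $d$ at time $0$. By the curvature bound, there is an $a\in(0,1)$ such that intrinsic balls of radius $a$ have volume bounded below, and
\begin{equation}
\label{chord}
d(p,q)\leq2\left|(X(q,0)-X(p,0))^T\right|\quad\text{if }d(p,q)\leq2a.
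\end{equation}
Here the tangential part is taken at $(p,0)$. By the volume bound, there is an $N$ such that among any $N+1$ points whose images lie in a unit ball, two are within intrinsic distance $2a$. Put $m=N!$ and
\begin{equation*}
\eta(p)=\sup_{0\leq t\leq mT}(|\HH|+|\nabla\HH|)(p,t),\qquad\xi(p)=X(p,mT)-X(p,0).
\end{equation*}

\begin{lem}
\label{quadratic}
$|\xi|\leq C\eta^2$ on $M$.
\end{lem}

\begin{proof}
Clearly $|\xi|\leq mT\eta$, so we may assume that $\eta=\eta(p)$ is small. For $0\leq i\leq N$, the points $X(\Phi^i(p),0)=X(p,iT)$ are within $C\eta$ of each other. Hence $d(\Phi^i(p),\Phi^j(p))\leq2a$ for some $i<j$, and by \eqref{chord} this distance is at most $C\eta$. Since $\Phi$ is bi-Lipschitz and $j-i$ divides $m$, we get $d(p,\Phi^m(p))\leq C\eta\leq2a$. So $|\xi|\leq2|\xi^T|$ by \eqref{chord}.

The tangent plane at $p$ turns with speed at most $C|\nabla\HH|$. Therefore, for $0\leq t\leq mT$, the projection of the normal vector $\HH(p,t)$ to the tangent plane at $(p,0)$ has length at most $C\eta^2$. Integrating over $t$ gives $|\xi^T|\leq C\eta^2$.
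\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
For $\varepsilon\in(0,1)$, let $\phi(p)=e^{-\varepsilon|X(p,0)|}$ and
\begin{equation*}
I=\int_0^{mT}\!\!\int_M\phi|\HH|^2\,d\mu_t\,dt,
\end{equation*}
where $\mu_t$ is the induced measure. By the volume bound, $\phi$ is integrable and $I$ is finite. The constants below do not depend on $\varepsilon$.

The vector $\HH$ solves the linear parabolic system $\nabla_t\HH=\Delta\HH+\langle\HH,A_{ij}\rangle A_{ij}$ in the normal bundle, and the geometry is bounded. Interior estimates give
\begin{equation*}
\eta(p)^2\leq C\int_{-T}^{mT}\!\!\int_{\{d(p,\cdot)\leq1\}}|\HH|^2\,d\mu_t\,dt.
\end{equation*}
The weight $\phi$ changes by a bounded factor on unit balls and under $\Phi$. So Fubini's theorem and the periodicity give $\int\phi\eta^2\,d\mu_0\leq CI$.

On the other hand, $\partial_t\,d\mu_t=-|\HH|^2d\mu_t$, and $\Phi^m$ pulls $\mu_0$ back to $\mu_{mT}$. Hence, by Lemma \ref{quadratic},
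\begin{equation*}
I=\int_M(\phi\circ\Phi^m-\phi)\,d\mu_{mT}\leq C\varepsilon\int_M\phi|\xi|\,d\mu_0\leq C\varepsilon I.
\end{equation*}
For small $\varepsilon$ this forces $I=0$.
\end{proof}

\begin{cor}
Let $M$ be properly immersed with finite entropy and bounded curvature. If $\HH=Y^\perp$, where $Y$ generates a periodic group of rotations, then $M$ is minimal.
\end{cor}

\begin{proof}
Let $X_0$ be the immersion, $T$ the period and $\psi_t$ the flow of $Y^T$ on $M$. This flow is complete, since $Y$ grows linearly and $X_0$ is proper. Apply Theorem \ref{static} to $X(p,t)=e^{tY}X_0(\psi_{-t}(p))$, with $\Phi=\psi_{-T}$.
\end{proof}

The volume bound in Theorem \ref{static} cannot be dropped, since the rotating surfaces of \cite{Ha2} are properly immersed and have bounded curvature.

\end{document}
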